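\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Short proofs of majorization and concentration for log-concave sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Marsiglietti and Melbourne obtained tail, moment and entropy bounds from one comparison theorem: if $X$ is log-concave with respect to $Z$, $T$ is non-decreasing, and $T(X)$ and $T(Z)$ have the same finite mean, then $T(Z)$ dominates $T(X)$ in the convex order. We prove this theorem by adding three inequalities between probabilities. No crossing of densities is counted or located, and no density is constructed for $T(X)$. We also derive their tail bound for sums of log-concave variables directly from Chebyshev's sum inequality.
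\end{abstract}

\section{Introduction}

Many sequences in combinatorics and convex geometry are log-concave, and after normalization they become probability distributions. Marsiglietti and Melbourne \cite{MM} showed that the concentration of such a distribution can be read off from a classical one with the same mean. Their comparison theorem has since been applied to gaps of $\beta$-ensembles \cite{Johnston} and adapted to heavy-tailed sequences \cite{AAM}. The purpose of this note is to simplify its proof. Two notions are needed to state it.

\begin{definition}
For real random variables $X$ and $Z$, we say that $X$ is log-concave with respect to $Z$, and write $X \prec_{lc} Z$, if the law of $X$ has a density $h \colon \R \to [0,\infty)$ with respect to the law of $Z$ such that
\[
    h((1-s)x+sz) \geq h(x)^{1-s}h(z)^s, \qquad x,z \in \R, \quad 0<s<1.
\]
\end{definition}

\noindent
The familiar classes arise from the following choices of $Z$.

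\begin{enumerate}
    \item A geometric $Z$ gives the log-concave probability sequences: $p_k^2 \geq p_{k-1}p_{k+1}$, and the support is an interval of integers.
    \item A Poisson $Z$ gives the ultra log-concave (ULC) sequences, and a binomial$(n,p)$ variable $Z$ gives the class ULC$(n)$.
    \item A Gamma variable $Z$ of shape $p$ gives the log-concave densities of order $p$.
\end{enumerate}

\noindent
In each case the mean of $Z$ can be varied within its family without changing the class, since this multiplies $h$ by a function of the form $e^{cx+c'}$.

\begin{definition}
For integrable random variables $U$ and $V$, we write $U \prec_{cx} V$ if $\E[\varphi(U)] \leq \E[\varphi(V)]$ for all convex $\varphi \colon \R \to \R$, the value $+\infty$ being allowed for the expectations.
\end{definition}

The comparison theorem \cite[Theorem 2.6]{MM} says that $X \prec_{lc} Z$ and $\E[T(X)] = \E[T(Z)]$ imply $T(X) \prec_{cx} T(Z)$ whenever $T$ is non-decreasing. The case $T(x)=x$ is due to Whitt \cite{Whitt} and goes back to Karlin and Novikoff \cite{KN}. The proofs known to us begin by determining the sign pattern of the difference of the densities: there are at most two crossings, and the cases of no crossing and of one crossing are excluded in turn. One then either shows that the distribution functions cross once and applies the cut criterion (see \cite{KN,Ohlin} and \cite[Lemma 1]{Yu}), or subtracts from $\varphi$ its chord between the two crossing points (see \cite[Theorem 2.2]{MM} and \cite[Theorem 2.1]{AAM}). To reach a general $T$, the proof in \cite{MM} constructs densities for the image measures and shows that $T$ creates no new crossings \cite[Theorems 2.4 and 2.5]{MM}. This needs care, because a level set of $T$ may straddle a crossing. One could instead transport the single crossing of the distribution functions, as is done in the economics of risk \cite{DS}, but that crossing must still be established first.

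Our proof omits these steps. If the convex order failed, then $T(X)$ would have more mass than $T(Z)$ in some left tail and in some disjoint right tail. By log-concavity it would also have at least as much mass between the two tails, which is impossible for two probability measures. The reduction to the test functions $(y-t)_+$ is standard, and the argument is a relative of the cut criterion. What we have not seen elsewhere is this direct contradiction, which needs no case distinction and treats every $T$ as it treats the identity. The theorems themselves are those of \cite{MM}.

Section \ref{sec:cx} contains the proof. Section \ref{sec:lc} gives an independent proof of the first main application in \cite{MM}, an extension of Janson's tail bounds \cite{Janson}, which uses no convex order at all. Section \ref{sec:ulc} records the consequences for ultra log-concave sequences.

\section{Convex Majorization}\label{sec:cx}

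\subsection{Majorization under Relative Log-Concavity}

We start from a textbook fact (see \cite[Section 3.A]{SS}), whose proof we include. Write $y_+ = \max(y,0)$.

\begin{lemma}\label{lem:hinge}
Let $U$ and $V$ be integrable with the same mean. If $\E[(U-t)_+] \leq \E[(V-t)_+]$ for all $t \in \R$, then $U \prec_{cx} V$.
\end{lemma}

\begin{proof}
Given a convex $\varphi$, let $\varphi_n$ be the maximum of supporting lines of $\varphi$ at the first $n$ points of an enumeration of the rationals. Then $\varphi_n$ is an affine function plus a non-negative combination of functions $(y-t)_+$, so $\E[\varphi_n(U)] \leq \E[\varphi_n(V)]$. Since $\varphi_1$ is affine and $\varphi_n \uparrow \varphi$, monotone convergence applies.
\end{proof}

In \cite{MM}, $X$ has a log-concave density $f$ and $Z$ has a log-affine density $e^{cx+c'}$ with respect to a measure on $[0,\infty)$. Then $X \prec_{lc} Z$, with $h(x) = f(x)e^{-cx-c'}$. The following statement therefore contains \cite[Theorems 2.3 and 2.6]{MM}.

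\begin{theorem}\label{thm:main}
Let $X \prec_{lc} Z$, and let $T$ be a non-decreasing real function on an interval containing the values of $Z$. If $T(X)$ and $T(Z)$ have the same finite mean, then
\[
    T(X) \prec_{cx} T(Z).
\]
\end{theorem}

\begin{proof}
Put $U = T(X)$ and $V = T(Z)$, and let $h$ be the log-concave density of $X$ with respect to $Z$. Suppose, for a contradiction, that the conclusion fails. By Lemma \ref{lem:hinge}, $\E[(U-t)_+] > \E[(V-t)_+]$ for some $t$. The means agree and $(t-y)_+ = (y-t)_+ - (y-t)$, so also $\E[(t-U)_+] > \E[(t-V)_+]$. Now
\[
    \E[(t-U)_+] = \int_{-\infty}^t \P(U<a)\,da, \qquad \E[(U-t)_+] = \int_t^\infty \P(U>b)\,db,
\]
and likewise for $V$. Hence there are $a<t<b$ with
\begin{equation}\label{eq:tails}
    \P(U<a) > \P(V<a), \qquad \P(U>b) > \P(V>b).
\end{equation}
Thus $h$ exceeds $1$ at some point $x$ of $\{T<a\}$ and at some point $z$ of $\{T>b\}$. Every point $y$ of $\{a \leq T \leq b\}$ lies between $x$ and $z$, so $h(y) \geq \min(h(x),h(z)) > 1$ by log-concavity. Therefore
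\begin{equation}\label{eq:middle}
    \P(a \leq U \leq b) \geq \P(a \leq V \leq b).
\end{equation}
Adding the three inequalities in \eqref{eq:tails} and \eqref{eq:middle} gives $1>1$.
\end{proof}

\begin{remark}
The finiteness of the mean is explicit in \cite[Theorem 2.2]{MM} and tacit in \cite[Theorem 2.6]{MM}. It cannot be dropped. If $X$ and $Z$ are exponential with rates $2$ and $1$, and $T(x) = e^{2x}$, then both means are infinite and $\varphi(y) = e^{-y}$ violates the conclusion.
\end{remark}

\begin{remark}
Convex functions defined only on an interval $I$ containing the values of $U$ and $V$ are covered as well. In Lemma \ref{lem:hinge}, use the rationals interior to $I$. This recovers $\varphi$ up to a non-negative jump at each endpoint $r \in I$, and the indicator of $r$ is the bounded limit of the functions $(1-n|y-r|)_+$, each of which agrees on $I$ with a convex function on $\R$.
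\end{remark}

\subsection{Quantitative consequences}

Two choices of $T$ and $\varphi$ give the comparisons behind the tail and moment bounds of \cite{MM}.

\begin{corollary}\label{cor:compare}
Let $X \prec_{lc} Z$ be non-negative.
\begin{enumerate}
    \item If $\E[X] = \E[Z] < \infty$, then $\E[e^{\theta X}] \leq \E[e^{\theta Z}]$ for all $\theta \in \R$.
    \item If $0<\alpha<\beta$ and $\E[X^\alpha] = \E[Z^\alpha] < \infty$, then $\E[X^\beta] \leq \E[Z^\beta]$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Theorem \ref{thm:main}, take $T(x)=x$ and $\varphi(y) = e^{\theta y}$ for the first claim, and $T(x) = x^\alpha$ and $\varphi(y) = (y_+)^{\beta/\alpha}$ for the second.
\end{proof}

\section{Log-concave Sequences}\label{sec:lc}

A log-concave probability sequence decays at least geometrically, so its mean is finite. The next result is \cite[Theorem 3.1]{MM}. For geometric summands it is due to Janson \cite{Janson}.

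\begin{theorem}\label{thm:sum}
Let $X_1,\dots,X_n$ be independent random variables with log-concave probability sequences on $\{1,2,\dots\}$. Put $S = X_1+\dots+X_n$ and $M = \max_i \E[X_i]$. Then
\[
    \exp\left(-\frac{\E[S]}{M}\,(t-1-\log t)\right)
\]
is an upper bound for $\P(S \geq t\,\E[S])$ when $t \geq 1$, and for $\P(S \leq t\,\E[S])$ when $0<t \leq 1$.
\end{theorem}

The proof in \cite{MM} compares each $X_i$ with a geometric variable, and that variable with an exponential one. The estimate these comparisons produce can be obtained in one step. We use the symmetrization behind Chebyshev's sum inequality, together with the monotonicity of the failure rate $\P(X=k)/\P(X \geq k)$. The idea of comparing $\P(X=k)$ with $\P(X \geq k)/\E[X]$ is classical in reliability theory, see \cite{BP}.

\begin{lemma}\label{lem:mgf}
If $X$ is log-concave on $\{1,2,\dots\}$ with mean $m$, and $\theta<1/m$, then
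\[
    \E[e^{\theta X}] \leq \frac{1}{1-\theta m}.
\]
\end{lemma}

\begin{proof}
Conditioning on $\{X \leq N\}$ preserves log-concavity, and both sides converge to their original values as $N \to \infty$. So we may assume that $X$ is bounded. For $k \geq 1$, put
\[
    p_k = \P(X=k), \qquad q_k = \P(X \geq k), \qquad d_k = e^{\theta k} - e^{\theta(k-1)}.
\]
Let $k>l$. Log-concavity gives $p_k p_{l+j} \geq p_l p_{k+j}$ for every $j \geq 0$, and summing over $j$ gives $p_k q_l \geq p_l q_k$. Convexity of $y \mapsto e^{\theta y}$ gives $d_k \geq d_l$. Since $\sum_k p_k = 1$ and $\sum_k q_k = m$,
\[
    0 \leq \sum_{k>l} (d_k-d_l)(p_kq_l - p_lq_k) = m \sum_k d_kp_k - \sum_k d_kq_k.
\]
With $L = \E[e^{\theta X}]$, we have $\sum_k d_kp_k = (1-e^{-\theta})L \leq \theta L$, while $\sum_k d_kq_k = \E[d_1+\dots+d_X] = L-1$. Hence $L-1 \leq \theta m L$.
\end{proof}

What remains is the Chernoff computation of \cite{Janson}, done for both tails together.

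\begin{proof}[Proof of Theorem \ref{thm:sum}]
Put $\theta = (1-1/t)/M$ and $w_i = \E[X_i]/M \in (0,1]$. By the weighted AM--GM inequality,
\[
    1-\theta\,\E[X_i] = (1-w_i) + \frac{w_i}{t} \geq t^{-w_i}.
\]
Lemma \ref{lem:mgf} gives $\E[e^{\theta X_i}] \leq t^{w_i}$, so $\E[e^{\theta S}] \leq t^{\E[S]/M}$ by independence. As $\theta$ has the sign of $t-1$, each of the two events implies $\theta S \geq \theta t\,\E[S] = (t-1)\E[S]/M$. Markov's inequality bounds its probability by $(te^{1-t})^{\E[S]/M}$.
\end{proof}

\section{Ultra log-concave Sequences}\label{sec:ulc}

For completeness we recover \cite[Theorems 4.1 and 4.2]{MM}. Here the deduction from the convex order is the same as in that paper. Write $D(s\|p) = s\log\frac{s}{p} + (1-s)\log\frac{1-s}{1-p}$.

\begin{theorem}
If $X$ is ULC$(n)$ and $p = \E[X]/n \in (0,1)$, then $e^{-nD(s\|p)}$ is an upper bound for $\P(X \geq sn)$ when $p \leq s \leq 1$, and for $\P(X \leq sn)$ when $0 \leq s \leq p$. If $X$ is ULC with mean $m>0$, then for $t \geq 0$,
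\[
    \P(X \geq m+t) \leq e^{-\frac{t^2}{2(m+t)}}, \qquad \P(X \leq m-t) \leq e^{-\frac{t^2}{2m}}.
\]
\end{theorem}

\begin{proof}
In the first case, Corollary \ref{cor:compare} with $Z$ binomial gives $\E[e^{\theta X}] \leq (1-p+pe^\theta)^n$. Apply Markov's inequality with $e^\theta = \frac{s(1-p)}{p(1-s)}$, passing to the limit if $s \in \{0,1\}$.

In the second case, a Poisson $Z$ gives $\log \E[e^{\theta(X-m)}] \leq m(e^\theta-1-\theta)$. The right side is at most $\frac{m\theta^2}{2(1-\theta)}$ for $0 \leq \theta<1$, and at most $\frac{m\theta^2}{2}$ for $\theta \leq 0$. Apply Markov's inequality with $\theta = \frac{t}{m+t}$ and with $\theta = -\frac{t}{m}$.
\end{proof}

\end{document}
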